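\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsfonts,amsmath,hyperref}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\bias}{bias}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Subspaces with high analytic rank by counting roots]
{Subspaces of tensors with high analytic rank by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Bri\"et's theorem on subspaces of tensors with high
analytic rank. It consists of intersecting with one explicit space of
polynomials and counting roots. The proof shows more: for $1\leq r\leq n$, every
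subspace of $d$-tensors in $\F_q^{n\times\cdots\times n}$ has a subspace of
codimension at most $(d-1)(r-1)n^{d-1}$ whose nonzero elements have analytic
rank $\Omega_{d,q}(r)$. We also recover Bri\"et's application to Szemer\'edi's
theorem with random differences.
\end{abstract}

\maketitle

\section{Introduction}

Our starting point is a theorem of Meshulam~\cite{Meshulam} on linear spaces of
matrices.

\begin{theorem}[Meshulam]\label{thm:meshulam}
Over any field, a linear space of $n\times n$ matrices of rank at most~$r$ has
dimension at most~$rn$.
\end{theorem}

Bri\"et~\cite{Briet} extended this to tensors over finite fields, and the purpose
of this note is to give a simpler proof of his result. Throughout, $\F$ is a
finite field of order~$q$. A \emph{$d$-tensor} is a $d$-linear form on~$\F^n$, and
$\F^{n\times\cdots\times n}$ is the $n^d$-dimensional space of these forms.
Expectations and probabilities refer to uniform distributions. The relevant
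notion of rank is due to Gowers and Wolf~\cite{GW}.

\begin{definition}[Bias and analytic rank]
Fix a nontrivial additive character $\chi:\F\to\C$. For $d\geq 2$, the
\emph{bias} and \emph{analytic rank} of a $d$-tensor~$T$ are
\[
\bias(T)=\Exp_{x_1,\dots,x_d\in\F^n}\chi\big(T(x_1,\dots,x_d)\big),
\qquad
\arank(T)=-\log_q\bias(T).
\]
\end{definition}

Averaging over~$x_d$ shows that the bias is the probability that the linear form
$T(x_1,\dots,x_{d-1},\cdot)$ is zero. In particular it is positive and does not
depend on~$\chi$, and for $d=2$ the analytic rank is the matrix rank.

\begin{theorem}[Bri\"et]\label{thm:briet}
Given $\F$ and $d\geq 2$, there exists $c\in(0,1]$ with the following property.
For all integers $n\geq t\geq r\geq 1$, each subspace
$V\subseteq\F^{n\times\cdots\times n}$ of $d$-tensors with
$\dim(V)\geq tn^{d-1}$ has a subspace~$W$ such that
$\dim(W)\geq\frac{t}{dr}-1$ and $\arank(T)\geq cr$ for all nonzero $T\in W$.
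\end{theorem}

We obtain this from the following stronger statement.

\begin{theorem}\label{thm:main}
Let $d\geq 2$ and $n\geq r\geq 1$ be integers and put
\begin{equation}\label{eq:c}
c=-\log_q\big(1-(1-1/q)^{d-1}\big)\in(0,1].
\end{equation}
Then each subspace $V\subseteq\F^{n\times\cdots\times n}$ of $d$-tensors has a
subspace~$W$ such that
\[
\dim(W)\geq\dim(V)-(d-1)(r-1)n^{d-1}
\]
and $\arank(T)\geq cr$ for all nonzero $T\in W$.
\end{theorem}

For $t>dr$, which is the nontrivial range of Theorem~\ref{thm:briet}, this raises
the dimension of~$W$ from $\frac{t}{dr}-1$ to at least $\frac{t}{d}n^{d-1}$. The
constant is also better than the one in~\cite{Briet}, which is~\eqref{eq:c} with
exponent~$d$ in place of $d-1$. For $d=2$ we have $c=1$, and we get exactly
Theorem~\ref{thm:meshulam} over finite fields. In general, the loss in dimension
has the right order for large~$r$. To see this, let~$V$ be the space of all
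$d$-tensors and let $s=\lceil cr\rceil-1$. The tensors that depend on~$x_1$ only
through its first~$s$ coordinates have bias at least~$q^{-s}$. They form a space
of dimension $sn^{d-1}$, which~$W$ can meet only in~$0$.

The proof in~\cite{Briet} follows Meshulam's. It puts a basis of~$V$ in echelon
form, finds a diagonal with many pivots, and builds tensors of high rank one
pivot at a time using two inequalities of Lovett~\cite{Lovett}. A different route
to results of this kind is to show that tensors of low analytic rank are rare.
Over~$\F_2$, Bhrushundi, Harsha, Hatami, Kopparty and Kumar~\cite{BHHKK} bound the
number of tensors with large bias by the method of moments. Zheng~\cite{Zheng}
does so by counting tensors of low partition rank. That count loses only a
constant factor in the exponent when combined with the linear equivalence of
partition and analytic rank, a much deeper theorem recently proved by Chen and
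Ye~\cite{CY}.

Our proof needs nothing about analytic rank beyond its definition, and nothing
about~$V$ beyond its dimension. We write down a single space~$U$ of small
codimension whose nonzero elements have small bias, and take $W=V\cap U$.

The space~$U$ itself is known. For $d=2$ it is the maximum rank distance code of
Delsarte~\cite{Delsarte}, Gabidulin~\cite{Gabidulin} and Roth~\cite{Roth91}.
Intersecting with this code is a known way to prove Theorem~\ref{thm:meshulam}
over finite fields; see for instance~\cite{Ravagnani}. For $d\geq 3$ it is a
tensor product of such codes over an extension field. It is one of the
generalizations of Roth's tensor codes~\cite{Roth96} that Byrne, Couvreur and
Fran\c{c}ois~\cite{BCF} study in the tensor-rank metric and related metrics. For
$r=n$ it consists of field multiplication tensors, whose small bias is used
in~\cite{BHHKK}. The contribution of this note is the observation that counting
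roots bounds the analytic rank on all of~$U$, and that this implies
Theorem~\ref{thm:briet}.

\subsection{Szemer\'edi's theorem with random differences}
Bri\"et used Theorem~\ref{thm:briet} to extend a result of Altman~\cite{Altman}
from 3-term to $k$-term arithmetic progressions. With Theorem~\ref{thm:main} in
its place, the same argument gives the following.

\begin{theorem}\label{thm:sz}
Let $k\geq 3$ and let $p\geq k$ be prime. For a suitable constant $C=C(k,p)$, let
$S\subseteq\F_p^n$ consist of at most
\[
\binom{n+k-2}{k-1}-Cn^{k-2}\log_p n
\]
independent uniform samples. Then, with probability $1-o(1)$ as $n\to\infty$, some
set $A\subseteq\F_p^n$ with $|A|\geq p^{n-k+1}$ has no $k$-term arithmetic
progression whose common difference lies in~$S$.
\end{theorem}

The logarithm is squared in~\cite{Briet} and has exponent $1+o(1)$
in~\cite{Zheng}, where it is noted that a linear bound on partition rank in terms
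of analytic rank would give exponent~$1$. Altman and Tung~\cite{AT} have since
proved lower bounds that take the density of~$A$ into account. We include
Theorem~\ref{thm:sz} only to show that the application carries over.

\section{Proof of Theorems~\ref{thm:briet} and~\ref{thm:main}}

We use one standard fact, a form of the DeMillo--Lipton--Schwartz--Zippel
lemma~\cite{DL,Schwartz,Zippel}, and include its proof.

\begin{lemma}\label{lem:roots}
Let $\K$ be a finite field and $\delta\in[0,1]$. If $P\in\K[X_1,\dots,X_m]$ is
nonzero and has degree at most $\delta|\K|$ in each variable, then
\[
\Pr_{x\in\K^m}[P(x)\neq 0]\geq(1-\delta)^m.
\]
\end{lemma}

\begin{proof}
We use induction on~$m$, the case $m=0$ being trivial. As a polynomial in~$X_m$,
$P$ has a nonzero coefficient in $\K[X_1,\dots,X_{m-1}]$. This coefficient is
nonzero at $(x_1,\dots,x_{m-1})$ with probability at least $(1-\delta)^{m-1}$, and
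then $P(x_1,\dots,x_{m-1},X_m)$ has at most $\delta|\K|$ roots.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify~$\F^n$, as a vector space over~$\F$, with the field~$\K$ of order~$q^n$.
Write $\langle\cdot,\cdot\rangle$ for the standard inner product on~$\F^n$.
Let~$\mathcal P$ be the $\K$-linear span of the monomials
\[
X_1^{q^{j_1}}\cdots X_{d-1}^{q^{j_{d-1}}},
\qquad 0\leq j_1,\dots,j_{d-1}\leq n-r.
\]
Since $x\mapsto x^q$ is $\F$-linear on~$\K$, each $P\in\mathcal P$ defines a
$d$-tensor
\[
T_P(x_1,\dots,x_d)=\big\langle P(x_1,\dots,x_{d-1}),\,x_d\big\rangle.
\]

Let $P\in\mathcal P$ be nonzero. Its degree in each variable is at most
$q^{n-r}=q^{-r}|\K|$. Averaging over~$x_d$ and applying Lemma~\ref{lem:roots}
gives
\begin{align*}
\bias(T_P)
&=\Pr_{x_1,\dots,x_{d-1}\in\K}\big[P(x_1,\dots,x_{d-1})=0\big]\\
&\leq 1-(1-q^{-r})^{d-1}\\
&\leq\big(1-(1-1/q)^{d-1}\big)^r=q^{-cr}.
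\end{align*}
For the last inequality, take a random $r\times(d-1)$ matrix over~$\F$. The second
line is the probability that some column is zero, and the third is the
probability that every row contains a zero. The first event implies the second.

Thus $\arank(T_P)\geq cr$, and in particular $T_P\neq 0$. So the $\F$-linear map
$P\mapsto T_P$ is injective, and by Bernoulli's inequality its image~$U$ has
dimension
\[
n(n-r+1)^{d-1}\geq n^d-(d-1)(r-1)n^{d-1}
\]
over~$\F$. Hence $W=V\cap U$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:briet}]
If $t\leq dr$, take $W=\{0\}$. Otherwise, the space~$W$ of
Theorem~\ref{thm:main} has dimension at least
$(t-dr)n^{d-1}\geq\frac{t}{dr}-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sz}}

We follow the argument of~\cite{Altman,Briet}. It relies on two published results,
\cite[Lemma~3.2]{GW} and Warning's second theorem~\cite[Chapter~6]{LN}. For a
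$d$-tensor~$T$, write $T[x]=T(x,\dots,x)$. Recall that the symmetric $d$-tensors,
those invariant under permuting the arguments, form a space of dimension
$\binom{n+d-1}{d}\leq n^d$.

\begin{lemma}[Gowers--Wolf]\label{lem:gw}
If $p>d\geq 2$ and $T$ is a symmetric $d$-tensor over~$\F_p$, then
$\big|\Exp_{x\in\F_p^n}\chi(T[x])\big|\leq\bias(T)^{1/2^{d-1}}$.
\end{lemma}

\begin{lemma}[Warning]\label{lem:warning}
If a polynomial over~$\F_p$ of degree at most~$d$ in $n>d$ variables has a zero
in~$\F_p^n$, then it has at least $p^{n-d}$ zeros.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sz}]
Let $d=k-1$, let~$c$ be as in~\eqref{eq:c} with $q=p$, and put
\[
r=\big\lceil 2^{d-1}(d+1)c^{-1}\log_p n\big\rceil.
\]
Choose~$C$ so that $C\log_p n\geq dr$ for all $n\geq 2$. We may assume that $n>d$
and $n\geq r$. Let $y_1,\dots,y_s$ be the samples, and let~$V_i$ be the space of
symmetric $d$-tensors~$T$ with $T[y_j]=0$ for all $j<i$. Then
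\[
\dim(V_i)\geq\binom{n+d-1}{d}-s\geq drn^{d-1}.
\]

Condition on $y_1,\dots,y_{i-1}$. Theorem~\ref{thm:main} gives a subspace
$W\subseteq V_i$ of dimension at least~$r$ whose nonzero elements have analytic
rank at least~$cr$. By orthogonality of characters and Lemma~\ref{lem:gw},
\begin{align*}
\Pr_{y_i}\big[T[y_i]=0\text{ for all }T\in W\big]
&=\Exp_{T\in W}\Exp_{y_i}\chi(T[y_i])\\
&\leq p^{-r}+p^{-cr/2^{d-1}}\leq 2n^{-d-1}.
\end{align*}
As $s\leq n^d$, with probability at least $1-2/n$ there is for every $i\leq s$ a
tensor $T_i\in V_i$ with $T_i[y_i]\neq 0$. The matrix $(T_i[y_j])_{i,j\leq s}$ is
then triangular and invertible. So some linear combination~$T$ of the~$T_i$
satisfies $T[y]=1$ for all $y\in S$.

Let $A=\{x\in\F_p^n: T[x]=0\}$. It contains~$0$, so $|A|\geq p^{n-d}$ by
Lemma~\ref{lem:warning}. Suppose that $x,x+y,\dots,x+dy\in A$. The polynomial
$T[x+\lambda y]$ in~$\lambda$ has degree at most~$d$, and it has $d+1$ distinct
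roots because $p>d$. Hence its coefficient of~$\lambda^d$, which is~$T[y]$,
vanishes, and so $y\notin S$.
\end{proof}

\end{document}
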